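\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Res}{Res}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\X}{\mathfrak X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Sharp Bounds for the Pure Partition Functions\\ of Multiple SLEs for $\kappa\le 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peltola and Wu bounded the pure partition functions of multiple $\SLE_\kappa$ from above by a product over the links. We find the exact order of magnitude of these functions, for any number of curves and every $\kappa\in(0,8]$, uniformly in the positions of the marked points. For $\kappa<8$, the product has to be multiplied by the power $2/\kappa$ of one cross-ratio for each pair of links. For $\kappa=8$, there is a further logarithmic factor, given by a minimal spanning tree on the set of links.

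For $\kappa<8$, we also prove a lower bound with the optimal constant. Finally, we show that the fusion limits of the pure partition functions exist and are strictly positive for all $\kappa\in(0,8]$.
\end{abstract}

\section{Introduction}

Families of interfaces in critical planar models are described in the scaling limit by multiple Schramm-Loewner evolutions ($\SLE$). The law of such a family is encoded in a partition function, which is a positive solution of a system of second order PDEs~\cite{Dub07}. The pure partition functions $\cZ_\alpha$ belong to curves with a prescribed connectivity $\alpha$. Their ratios give connection probabilities for percolation, the Ising model, the Gaussian free field and the uniform spanning tree; see~\cite{PW19,LPW21} and~\cite[Section~1.1]{FLPW24}.

These functions rarely have simple formulas, so applications rely on estimates. The estimates must hold in degenerate configurations, because marked points collide at several scales when a curve approaches the boundary. In this article, we prove matching upper and lower bounds that hold in all configurations.

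\subsection{Pure Partition Functions}

Fix $\kappa\in(0,8]$ and set $h=(6-\kappa)/2\kappa$. We write $[n]=\{1,\dots,n\}$ and $\X_n=\{x\in\R^n: x_1<\dots<x_n\}$. Let $\LP_N$ be the set of link patterns, that is, of planar pairings of $[2N]$. The pairs are called links. For $\alpha\in\LP_N$, put
\[
H_\alpha(x)=\prod_{\{a,b\}\in\alpha}|x_b-x_a|^{-2h}.
\]
For a function $\cZ$ on $\X_n$, we define the \emph{residue} at the wall $\{x_j=x_{j+1}\}$ by
\[
\Res_j\cZ=\lim_{y\to0}\frac{\cZ}{\omega(y)},\qquad y=x_{j+1}-x_j,\qquad
\omega(y)=\begin{cases}y^{-2h},&\kappa<8,\\ y^{1/4}\log(1/y),&\kappa=8,\end{cases}
\]
where $x_j+x_{j+1}$ and the other variables are kept fixed. The \emph{pure partition functions} are smooth functions $\cZ_\alpha:\X_{2N}\to(0,\infty)$, with $\cZ_\alpha=H_\alpha$ for $N=1$, which have the following properties.
\begin{itemize}
\item[(PDE)] For every $i$, we have $\cD_i\cZ_\alpha=0$, where
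\[
\cD_i=\frac\kappa2\partial_i^2+\sum_{j\ne i}\Big(\frac{2}{x_j-x_i}\partial_j-\frac{2h}{(x_j-x_i)^2}\Big).
\]
\item[(COV)] We have $\cZ_\alpha(x)=\prod_i\varphi'(x_i)^h\,\cZ_\alpha(\varphi(x_1),\dots,\varphi(x_{2N}))$ for each M\"obius map $\varphi$ of the upper half-plane that keeps the points in order.
\item[(ASY)] Let $N\ge2$. If $\{j,j+1\}\notin\alpha$, then $\Res_j\cZ_\alpha=0$. Otherwise, $\Res_j\cZ_\alpha=\cZ_{\hat\alpha}$, where $\hat\alpha$ is $\alpha$ without this link and the variables $x_j,x_{j+1}$ are omitted.
\end{itemize}

For $\kappa\le4$, Peltola and Wu~\cite[Theorem~1.1]{PW19} proved that such functions exist, that they are unique under a growth condition (using~\cite{FK15}), and that
\begin{equation}\label{eq:old}
0<\cZ_\alpha\le H_\alpha .
\end{equation}
Wu~\cite{Wu20} extended this to $\kappa\le6$. Existence and positivity for all $\kappa<8$ are proved in~\cite[Theorem~1.10]{FLPW24}. For $\kappa=8$, they are proved in~\cite[Theorem~1.2]{LPW21}; we divide the functions of that article by $\pi$. Recently, Chen, Huang and Wu~\cite{CHW26} showed for all $\kappa\le8$ that the $\cZ_\alpha$ span the solutions of (PDE) and (COV), with no growth condition. From these works, we use only the existence of positive functions with the three properties above.

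\subsection{Two-Sided Bounds}

Given two links $\ell=\{a,b\}$ and $\ell'=\{c,d\}$ of $\alpha$, labeled so that $a,b,c,d$ are in cyclic order, we set
\[
\chi(\ell,\ell')=\frac{|x_c-x_b|\,|x_d-x_a|}{|x_c-x_a|\,|x_d-x_b|}\in(0,1),
\qquad\text{so that}\qquad
1-\chi(\ell,\ell')=\frac{|x_b-x_a|\,|x_d-x_c|}{|x_c-x_a|\,|x_d-x_b|}.
\]
This cross-ratio is small when the two links are conformally close to each other. We define
\[
G_\alpha=H_\alpha\prod_{\{\ell,\ell'\}\subset\alpha}\chi(\ell,\ell')^{2/\kappa},
\]
where the product is over unordered pairs of distinct links.

\begin{theorem}\label{thm:main}
Let $\kappa\in(0,8)$ and $N\ge1$. There is a constant $C=C(\kappa,N)$ such that, for all $\alpha\in\LP_N$,
\[
C^{-1}G_\alpha\le\cZ_\alpha\le C\,G_\alpha\qquad\text{on all of }\X_{2N}.
\]
\end{theorem}

For $\kappa=8$, this estimate fails already when $N=2$. To correct it, we set
\[
\Lambda_\alpha=\min_\tau\prod_{\{\ell,\ell'\}\in\tau}\log\frac{e}{1-\chi(\ell,\ell')}\ \ge1,
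\]
where $\tau$ runs over the spanning trees of the complete graph whose vertices are the links of $\alpha$.

\begin{theorem}\label{thm:eight}
Let $\kappa=8$ and $N\ge1$. There is a constant $C=C(N)$ such that, for all $\alpha\in\LP_N$,
\[
C^{-1}G_\alpha\Lambda_\alpha\le\cZ_\alpha\le C\,G_\alpha\Lambda_\alpha\qquad\text{on all of }\X_{2N}.
\]
\end{theorem}

For $\kappa<8$, the lower bound can be made explicit. Let $\phi(\chi)=\chi^{2/\kappa}f(\chi)/f(1)$, where
\[
f=1\quad\text{for }\kappa\in(0,4],\qquad\quad
f(\chi)={}_2F_1\Big(\frac4\kappa,1-\frac4\kappa,\frac8\kappa;\chi\Big)\quad\text{for }\kappa\in(4,8).
\]

\begin{theorem}\label{thm:explicit}
Let $\kappa\in(0,8)$. For all $N\geq 1$ and $\alpha\in\LP_N$, we have
\[
\cZ_\alpha\ \ge\ W_\alpha:=H_\alpha\prod_{\{\ell,\ell'\}\subset\alpha}\phi\big(\chi(\ell,\ell')\big),
\]
and the infimum of $\cZ_\alpha/W_\alpha$ equals one. In particular, $\cZ_\alpha\ge G_\alpha$ for $\kappa\le4$.
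\end{theorem}

We add some comments on these statements.
\begin{itemize}
\item The closest earlier result is due to Zhan~\cite{Zha26}. For $N=3$ and $\kappa<8$, he divides $\cZ_\alpha$ by the same function $G_\alpha$ and studies the quotient as a hypergeometric series in the three cross-ratios, up to the boundary of the unit cube. This covers the case $N=3$ of Theorem~\ref{thm:main}. As he points out, those coordinates are special to $N=3$. The case $N=2$ follows from the classical hypergeometric formula.

\item Theorem~\ref{thm:main} shows that~\eqref{eq:old} is off by an unbounded factor exactly when two links come close. It also gives all boundary exponents. Suppose that $m$ consecutive points shrink together by a factor $t$, and that $d$ links leave this group. Then $\cZ_\alpha$ is of order $t^{h_{1,d+1}-mh}$, where $h_{1,d+1}=d(2d+4-\kappa)/2\kappa$. These factors multiply over any family of nested or disjoint groups.

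\item For $\kappa=6$, the function $\cZ_\alpha$ is a crossing probability of critical percolation, and $\phi$ is Cardy's function. This probability is thus comparable to $\prod\chi(\ell,\ell')^{1/3}$, and it is at least the product of Cardy's formulas over all pairs of links.

\item The range of $\kappa$ cannot be enlarged. For $N=2$, the local exponents at a wall are $2/\kappa$ and $-2h$. If $\kappa>8$, the second one is the larger, so a solution that is $o(y^{-2h})$ vanishes identically. Hence (ASY) has no solution.

\item The constants $C$ come from a compactness argument, and we do not determine their dependence on $N$.
\end{itemize}

The proofs also give the limits in which several curves start from the same point. Such limits have been studied for irrational $\kappa$ in~\cite{Pel16}, for $\kappa=4$ in~\cite{LW20}, for $\kappa=2$ in~\cite{KLPR24}, and for two colliding points in~\cite{FLPW24,LPW21}.

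\begin{corollary}\label{cor:fusion}
Let $\kappa\in(0,8]$ and $\alpha\in\LP_N$. Let $\xi_1\le\dots\le\xi_{2N}$, with $\xi_a\ne\xi_b$ for all $\{a,b\}\in\alpha$. Then
\[
\cZ_\alpha(x)\prod_{i<j:\ \xi_i=\xi_j}(x_j-x_i)^{-2/\kappa}
\]
extends analytically to a neighborhood of $\xi$, and its value at $\xi$ is strictly positive.
\end{corollary}

\noindent\textbf{Outline.}
Section~\ref{sec:pre} concerns arbitrary solutions of (PDE). We record their boundary expansions and prove a Liouville theorem and a minimum principle. In Section~\ref{sec:asy}, the Liouville theorem gives the exponent of $\cZ_\alpha$ when one group of points collapses, and the expansions turn this into a uniform upper bound. In Section~\ref{sec:two}, the minimum principle gives the matching lower bound, and we prove Theorems~\ref{thm:main} and~\ref{thm:eight}. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:explicit} by comparison with a subsolution. A combinatorial lemma needed for $\kappa=8$ is postponed to the appendix.

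\section{Preliminaries}\label{sec:pre}

Set $k=4/\kappa\ge1/2$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Let $\cS_n$ be the space of smooth real solutions of (PDE) on $\X_n$. Here $n$ may be odd, and no covariance is assumed. In this section, $\cZ\in\cS_n$ and $F=\Delta^{-k/2}\cZ$. Because $\cD_i\Delta^{k/2}=0$, the system (PDE) is equivalent to
\begin{equation}\label{eq:F}
\partial_i^2F+k\sum_{j\ne i}\frac{\partial_iF-\partial_jF}{x_i-x_j}=0,\qquad i\in[n].
\end{equation}

\subsection{A First Order System}

A reduction of (PDE) to a system of Knizhnik--Zamolodchikov (KZ) type was found in~\cite{CHW26}. We derive the form that we need with Dunkl operators, in the manner of the Matsuo--Cherednik correspondence~\cite{Mat92}. Let $s_{ij}$ be the transposition of $i$ and $j$. On vectors $u=(u_S)_{S\subset[n]}$, define $(P_{ij}u)_S=u_{s_{ij}S}$ and $(E_iu)_S=\mathbf 1_{\{i\notin S\}}u_{S\cup\{i\}}$.

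\begin{lemma}\label{lem:KZ}
The function $F$ is the component $u_\emptyset$ of a solution of the flat system
\begin{equation}\label{eq:KZ}
\ud u=\Omega u,\qquad\Omega=k\sum_{i<j}(P_{ij}-1)\,\ud\log(x_j-x_i)+\sum_iE_i\,\ud x_i .
\end{equation}
In particular, $\cS_n$ is finite-dimensional, and $F$ continues analytically along any path in $\C^n$ that avoids the hyperplanes $\{x_i=x_j\}$.
\end{lemma}

\begin{proof}
Extend $F$ symmetrically to all $n$-tuples of distinct real numbers. The Dunkl operators
\[
T_i=\partial_i+k\sum_{j\neq i}\frac{1-s_{ij}}{x_i-x_j}
\]
commute~\cite{Dun89}, and $\sigma T_i\sigma^{-1}=T_{\sigma(i)}$ for all permutations $\sigma$. Since $F$ is symmetric, \eqref{eq:F} says that $T_i^2F=0$. Put $u_S=\prod_{i\in S}T_i\,F$. Then $s_{ij}u_S=u_{s_{ij}S}$ and $T_iu_S=(E_iu)_S$, which is~\eqref{eq:KZ}.

The first sum in $\Omega$ is the usual flat KZ connection, and the $E_i$ commute. The mixed terms in $\Omega\wedge\Omega$ vanish, because $P_{ij}$ commutes with $E_i+E_j$ and with $E_r$ for $r\ne i,j$, while $\ud(x_j-x_i)\wedge\ud\log(x_j-x_i)=0$.
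\end{proof}

\subsection{Expansions at the Boundary}\label{sec:exp}

We use the local structure theorem for regular singularities; see~\cite[Chapter~II]{Del70} or~\cite[Appendix~B]{Kna86}. Suppose that a flat connection has the form $\sum_{I\in B}A_I\,\ud t_I/t_I$ plus a holomorphic form near a point $p$, where the $t_I$ are some of the local coordinates, all vanishing at $p$, and the $A_I$ are constant matrices with real eigenvalues. Then each component of a solution is, near $p$, a finite sum of terms
\begin{equation}\label{eq:nilsson}
\prod_{I\in B}t_I^{\mu_I}L_I^{q_I}\times(\text{holomorphic function}),\qquad L_I=\log(1/t_I),\quad \mu_I\in\R,\quad q_I\in\mathbb Z_{\ge0}.
\end{equation}
Expanding the holomorphic factors in the $t_I$, we get a series in the monomials $\prod t_I^{\mu_I}L_I^{q_I}$, whose coefficients are analytic in the remaining coordinates. This series is unique and may be differentiated term by term. Coefficients with respect to different variables $t_I$ may be extracted in any order.

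The theorem applies to~\eqref{eq:KZ}, and hence to $F$ and $\cZ$, in any coordinates in which each $x_j-x_i$ is a monomial in the $t_I$ times a non-vanishing holomorphic function. Indeed, the matrices $A_I$ are then sums of the real symmetric matrices $k(P_{ij}-1)$. We use two kinds of such coordinates.

\smallbreak
\emph{Cluster coordinates.} Let $I\subsetneq[n]$ be an interval with $m\ge1$ elements. We write $x(t)$ for the configuration in which
\[
x_i=\xi+tz_i\quad\text{for }i\in I,\qquad z=(z_i)_{i\in I}\in\X_m,
\]
and the other points $x'=(x_i)_{i\notin I}$ are distinct from $\xi$. Then $\cZ(x(t))$ has an expansion in $t^\mu L^q$, where $L=\log(1/t)$, with coefficients analytic in $(z,\xi,x')$. It also has a joint expansion in $t$ and $z_{j+1}-z_j$, for $j,j+1\in I$.

\smallbreak
\emph{Tree coordinates.} These are the usual coordinates of nested sets~\cite{DP95}. Split $[n]$ into two intervals, and continue splitting each part until only single points are left. The intervals with at least two elements form a \emph{tree} $T$, and we put $T^\circ=T\setminus\{[n]\}$. Let $y_I$ be the gap $x_{j+1}-x_j$ at which $I\in T$ is split. For $I\in T^\circ$ with parent $I^+$, set $t_I=y_I/y_{I^+}$. Together with $x_1$ and $y_{[n]}$, the $t_I$ are coordinates on $\X_n$, and
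\begin{equation}\label{eq:tree}
x_j-x_i=y_{[n]}\;p_{ij}(t)\prod_{I\in T^\circ:\ i,j\in I}t_I,\qquad i<j,
\end{equation}
where $p_{ij}$ is a polynomial with non-negative coefficients and constant term one. Thus~\eqref{eq:nilsson} holds near every $p\in[0,\infty)^{T^\circ}$, with $B=\{I:p_I=0\}$. By always splitting at a largest gap, we find for each $x\in\X_n$ a tree for which $t\in(0,1]^{T^\circ}$. So, up to translation and scaling, $\X_n$ is covered by finitely many compact cubes $[0,1]^{T^\circ}$.

\subsection{Walls with Vanishing Residue}

We call a point $\xi$ in the closure of $\X_n$ \emph{regular} for $\cZ$ if $\Res_j\cZ\equiv0$ for every $j$ with $\xi_j=\xi_{j+1}$.

\begin{lemma}\label{lem:wall}
The residues of $\cZ$ exist. If $\xi$ is regular for $\cZ$, then $F$ extends to a holomorphic function near $\xi$, invariant under the permutations that fix $\xi$.
\end{lemma}

\begin{proof}
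We first consider one wall. Use $y=x_{j+1}-x_j$, the midpoint, and the other points as coordinates, and put $\theta=y\partial_y$. Adding the equations~\eqref{eq:F} for $j$ and $j+1$, we get
\begin{equation}\label{eq:wall}
\theta(\theta+2k-1)F+y^2QF=0,
\end{equation}
where $Q$ is a differential operator in $\theta$ and the other variables, with coefficients analytic in $y^2$. The part of the expansion of $F$ with the smallest exponent of $y$ is annihilated by $\theta(\theta+2k-1)$. It is therefore a multiple of $y^{1-2k}$ or of $1$ if $k>1/2$, and a combination of $\log y$ and $1$ if $k=1/2$. As $k/2+1-2k=-2h$, the residue exists.

Suppose that it vanishes. Call a term $y^\mu(\log y)^q$ of $F$ \emph{bad} unless $q=0$ and $\mu\in2\mathbb Z_{\ge0}$. By the above, all bad terms have $\mu>0$. If there is one, choose it with $\mu$ minimal and then $q$ maximal, and let $g\not\equiv0$ be its coefficient. The coefficient of the same monomial in~\eqref{eq:wall} is $\mu(\mu+2k-1)g\not\equiv0$, a contradiction. Hence $F$ is holomorphic and even in $y$ near the open wall.

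Now let $\mathfrak S$ be the group of permutations fixing $\xi$. Let $U\subset\C^n$ be a small ball around $\xi$, and let $U^\times$ be $U$ minus the hyperplanes $\{x_i=x_j\}$. The fundamental group of $U^\times/\mathfrak S$ is a product of braid groups, generated by the half-turns around the walls through $\xi$. By the previous paragraph, each half-turn fixes the germ of $F$. So $F$ extends to an $\mathfrak S$-invariant holomorphic function on $U^\times$.

Each hyperplane that meets $U$ is an $\mathfrak S$-image of one that contains a wall. The Laurent coefficients of $F$ along the latter are holomorphic off the other hyperplanes, and those of negative order vanish near the real wall, hence identically. Thus $F$ extends to $U$ outside a set of codimension two, and by Hartogs' theorem to all of $U$.
\end{proof}

The next lemma is a variant of the uniqueness lemma of Flores and Kleban~\cite[Part~2, Lemma~1]{FK15}. It does not assume M\"obius covariance.

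\begin{lemma}[Liouville theorem]\label{lem:liouville}
If $\cZ$ is homogeneous of degree less than $n(n-1)/\kappa$ and all of its residues vanish, then $\cZ=0$.
\end{lemma}

\begin{proof}
The function $F$ is homogeneous of negative degree, and it is bounded near the origin by Lemma~\ref{lem:wall}.
\end{proof}

\begin{lemma}[Minimum principle]\label{lem:min}
Suppose that $\cZ\ge0$ and $\cZ\not\equiv0$. If $\xi$ is regular for $\cZ$, then $F(\xi)>0$.
\end{lemma}

\begin{proof}
By symmetry, $F\ge0$ in a full real neighborhood of $\xi$. Suppose that $F(\xi)=0$, and let $P(\zeta)$ be the first non-zero homogeneous term of the Taylor series of $F(\xi+\zeta)$. Then $P\ge0$, and its degree $q$ is positive. Sum~\eqref{eq:F} over $i$ and keep the terms of degree $q-2$. The pairs with $\xi_i\ne\xi_j$ do not contribute, and we obtain
\[
\operatorname{div}(\nu\nabla P)=0,\qquad\text{where}\quad\nu(\zeta)=\prod_{i<j:\ \xi_i=\xi_j}|\zeta_i-\zeta_j|^{2k}.
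\]
We integrate this over the unit ball. The hyperplanes give no boundary terms, as $\nu$ vanishes on them. The result is $q\int_{|\zeta|=1}\nu P=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fusion}]
By (ASY), the point $\xi$ is regular for $\cZ_\alpha$. Apply Lemmas~\ref{lem:wall} and~\ref{lem:min}.
\end{proof}

\section{Asymptotics of Pure Partition Functions}\label{sec:asy}

\subsection{Collapse of One Interval}

Let $\alpha\in\LP_N$, and let $I\subsetneq[2N]$ be an interval with $m\ge1$ elements. Let $l$ be the number of links contained in $I$, so that $d=m-2l$ links leave $I$. We say that $I$ is \emph{closed} if $d=0$. We set
\[
\gamma=\gamma_\alpha(I)=-2hl+\frac{d(d-1)}\kappa,\qquad\quad
\eps=\eps_\alpha(I)=\mathbf 1_{\{\kappa=8\text{ and }I\text{ is closed}\}}.
\]
When $d\le1$, we define an inner pattern $\alpha'$ and an outer pattern $\alpha''$. For $d=0$, they consist of the links inside and outside $I$, respectively. For $d=1$, the pattern $\alpha'$ is obtained from the links in $I$ by joining the unpaired point of $I$ to a new last point, and $\alpha''$ is obtained from $\alpha$ by replacing $I$ with a single point.

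\begin{proposition}\label{prop:cluster}
In cluster coordinates, the limit
\[
\cZ_\alpha^I(z,\xi,x')=\lim_{t\to0}\frac{\cZ_\alpha(x(t))}{t^\gamma L^\eps}
\]
exists locally uniformly. As a function of $z$, it belongs to $\cS_m$ and is homogeneous of degree $\gamma$. It has the following further properties.
\begin{enumerate}
\item Let $m\ge3$ and $j,j+1\in I$. If $\{j,j+1\}\notin\alpha$, then $\Res_j\cZ^I_\alpha=0$. Otherwise, $\Res_j\cZ^I_\alpha=\cZ^{\hat I}_{\hat\alpha}$, where $\hat I=I\setminus\{j,j+1\}$.
\item If $d=0$, then $\cZ^I_\alpha=\cZ_{\alpha'}(z)\,\cZ_{\alpha''}(x')$. If $d=1$, then
\[
\cZ_\alpha^I=\Big(\lim_{t\to0}t^{-\gamma}\cZ_{\alpha'}(tz,1)\Big)\,\cZ_{\alpha''}(\xi,x').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t^\mu L^qg(z,\xi,x')$ be the leading term of $\cZ_\alpha(x(t))$: the exponent $\mu$ is minimal, then $q$ is maximal, and $g\not\equiv0$. For $i\in I$, the operator $t^2\cD_i$ is the corresponding operator in the $m$ variables $z$, plus terms that raise the exponent of $t$. Hence $g\in\cS_m$ as a function of $z$. Since $x(t)$ is unchanged under $(t,z)\mapsto(t/\lambda,\lambda z)$, the function $g$ is homogeneous of degree $\mu$. Thus the first assertions follow once we show that
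\begin{equation}\label{eq:claim}
\mu>\gamma,\qquad\text{or}\qquad\mu=\gamma\text{ and }q\le\eps .
\end{equation}

We use induction on $N$. If $l=0$, which includes the case $N=1$, then $x(0)$ is regular for $\cZ_\alpha$. Lemma~\ref{lem:wall} then gives $\cZ_\alpha(x(t))=O(t^{m(m-1)/\kappa})$, as required. If $m=2$ and $l=1$, then~\eqref{eq:claim} follows from (ASY). In the remaining cases, we have $l\ge1$ and $m\ge3$. Then $m+d\ge4$, so
\begin{equation}\label{eq:gap}
\frac{m(m-1)}\kappa-\gamma=\frac{l\,(2m+2d+4-\kappa)}{\kappa}>0 .
\end{equation}

Let $j,j+1\in I$. As $z_{j+1}-z_j\to0$ with $t$ fixed, $\cZ_\alpha(x(t))/\omega(z_{j+1}-z_j)$ tends to $t^{-2h}(\Res_j\cZ_\alpha)(x(t))$. This is also true for $\kappa=8$, where $-2h=1/4$. By the joint expansion in $t$ and $z_{j+1}-z_j$, we get for all $\mu'$ and $q'$
\begin{equation}\label{eq:commute}
\Res_j\big[t^{\mu'}L^{q'}\big]\cZ_\alpha(x(t))=\big[t^{\mu'+2h}L^{q'}\big](\Res_j\cZ_\alpha)(x(t)),
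\end{equation}
where the brackets denote extraction of a coefficient.

Suppose that~\eqref{eq:claim} fails. Then $\mu\le\gamma$, so by~\eqref{eq:gap} and Lemma~\ref{lem:liouville}, we have $\Res_jg\not\equiv0$ for some $j$. By~\eqref{eq:commute} and (ASY), the pair $\{j,j+1\}$ is a link of $\alpha$, and $\cZ_{\hat\alpha}(x(t))$ contains the term $t^{\mu+2h}L^q$. But $\gamma_{\hat\alpha}(\hat I)=\gamma+2h$ and $\eps_{\hat\alpha}(\hat I)=\eps$, so this contradicts the induction hypothesis. We have proved~\eqref{eq:claim}. Property~1 is~\eqref{eq:commute} with $(\mu',q')=(\gamma,\eps)$; for $l=0$, both of its sides vanish.

We prove Property~2 by induction on $m$. It is trivial for $m=1$, and it is (ASY) for $m=2$. For $m\ge3$, both sides belong to $\cS_m$ and are homogeneous of degree $\gamma$ in $z$. When $d=1$, this follows for the right-hand side by applying what we have proved to $\alpha'$. The two sides have the same residues, by Property~1, (ASY) and the induction hypothesis. By~\eqref{eq:gap} and Lemma~\ref{lem:liouville}, they are equal.
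\end{proof}

\subsection{Simultaneous Collapses}

We now study the M\"obius invariant ratio
\[
R_\alpha=\cZ_\alpha/G_\alpha
\]
in the tree coordinates of a tree $T$, taking $x_1=0$ and $y_{[2N]}=1$. We say that an interval \emph{separates} two links if it contains one of them and is disjoint from the other. By~\eqref{eq:tree}, up to factors that are analytic and positive on $[0,\infty)^{T^\circ}$,
\begin{equation}\label{eq:mono}
\chi(\ell,\ell')\sim\prod_{I:\ |I\cap\ell|=|I\cap\ell'|=1}t_I,\qquad
1-\chi(\ell,\ell')\sim\prod_{I\text{ separates }\ell,\ell'}t_I,\qquad
G_\alpha\sim\prod_{I}t_I^{\gamma_\alpha(I)},
\end{equation}
where $I$ runs over $T^\circ$. The third formula follows from the first, since $\binom d2$ pairs of links leave $I$.

For $p\in[0,\infty)^{T^\circ}$, we write
\[
B=\{I\in T^\circ:p_I=0\},\qquad B_0=\{I\in B:\eps_\alpha(I)=1\},\qquad L_A=\prod_{I\in A}L_I\quad\text{for }A\subset B .
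\]

\begin{proposition}\label{prop:corner}
Near $p$, we have
\begin{equation}\label{eq:corner}
R_\alpha=\sum_{A\subset B_0}L_A\,\rho_A,
\end{equation}
where $\rho_A$ is continuous on a neighborhood of $p$ in $[0,\infty)^{T^\circ}$ and does not depend on $t_I$ for $I\in A$. In particular, $R_\alpha$ extends continuously near $p$ if $B_0=\emptyset$.
\end{proposition}

\begin{proof}
By~\eqref{eq:mono}, $R_\alpha$ is a finite sum of terms of the form~\eqref{eq:nilsson}. Using Taylor's formula with holomorphic remainder in each $t_I$, we may assume that the holomorphic factor does not depend on $t_I$ whenever $\mu_I\le0$.

Let one coordinate $t_I$, $I\in B$, tend to zero, and keep the others fixed and positive. Then $I$ collapses with a fixed shape, and the other points converge to distinct limits. Proposition~\ref{prop:cluster} and~\eqref{eq:mono} give $R_\alpha=O(L_I^{\eps_\alpha(I)})$. Hence the terms with $\mu_I<0$, and those with $\mu_I=0$ and $q_I>\eps_\alpha(I)$, add up to zero. We discard them, for each $I\in B$ in turn. We then group the remaining terms according to the set $A=\{I:\mu_I=0,\ q_I=1\}$. Since $t^\mu L^q$ is continuous at $t=0$ for $\mu>0$, this gives~\eqref{eq:corner}.
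\end{proof}

\section{Two-Sided Bounds}\label{sec:two}

We prove Theorems~\ref{thm:main} and~\ref{thm:eight} by induction on $N$. For $N=1$, we have $R_\alpha=1$. In this section, we let $N\ge2$ and assume that there is $c>0$ such that
\begin{equation}\label{eq:IH}
R_\beta\ge c\qquad\text{for all link patterns $\beta$ with fewer than $N$ links.}
\end{equation}
This follows from the theorems for fewer links, because $\Lambda_\beta\ge1$.

\subsection{Positivity at the Boundary: Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:pos}
Let $\kappa\in(0,8]$. If $B_0=\emptyset$, then $R_\alpha(p)>0$.
\end{lemma}

\begin{proof}
Among the members of $B\cup\{[2N]\}$ that contain a link, choose a minimal one, $J$, and put $m=|J|$. If $m=2$, then $J$ is a link, and $\kappa<8$ because $B_0=\emptyset$. By (ASY), we have $R_\alpha=R_{\hat\alpha}\ge c$ on the open face $\{t_J=0\}$, and hence $R_\alpha(p)\ge c$ by continuity. So let $m\ge3$.

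The coordinates $t_I$ with $I\subsetneq J$ describe the shape $z\in\X_m$ of the points of $J$, up to translation and scaling. Their values at $p$ give a point $z^p$ in the closure of $\X_m$. By the choice of $J$, the groups of coinciding coordinates of $z^p$ contain no link. The function $G_\alpha$ is a product of powers of the differences $x_j-x_i$. Let $G_J(z)$ be the product of those with $i,j\in J$, evaluated at $z$. If $i$ and $j$ lie in an interval that contains no link, then the exponent of $x_j-x_i$ is $2/\kappa$. Therefore $G_J/\Delta^{k/2}$ is continuous and positive at $z^p$.

By Lemma~\ref{lem:min}, it is now enough to find $Y\in\cS_m$ such that
\begin{itemize}
\item[(i)] $Y\ge0$, and $Y/G_J\to R_\alpha(p)$ as the coordinates of $z$ tend to their values at $p$;
\item[(ii)] $\Res_jY=0$ whenever $\{j,j+1\}\notin\alpha$;
\item[(iii)] $Y\not\equiv0$.
\end{itemize}

If $J=[2N]$, we take $Y=\cZ_\alpha$. Otherwise, let $s=(t_I)_{I\not\subset J}$ be the coordinates outside $J$, with value $s^p$ at $p$, and write $R_\alpha=R_\alpha(z,t_J,s)$. When all entries of $s$ are positive, setting $t_J=0$ gives a configuration $(\xi,x')$ of distinct points. In the corresponding cluster coordinates, $t^{-\gamma}G_\alpha(x(t))\to G_J(z)\,g(s)$, where $\gamma=\gamma_\alpha(J)$ and $g(s)>0$ does not depend on $z$. By Proposition~\ref{prop:cluster},
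\[
Y_s(z):=G_J(z)\,R_\alpha(z,0,s)=\cZ_\alpha^J(z,\xi,x')/g(s)
\]
belongs to $\cS_m$. By Proposition~\ref{prop:corner}, $R_\alpha$ is continuous at $p$ and at $(z,0,s^p)$ for every $z\in\X_m$. So, as $s\to s^p$, the functions $Y_s$ converge pointwise to $Y=G_J\,R_\alpha(\cdot,0,s^p)$, and (i) holds. As $\cS_m$ is finite-dimensional, we have $Y\in\cS_m$ and $\Res_jY_s\to\Res_jY$. Thus (ii) follows from Property~1 of Proposition~\ref{prop:cluster}.

Finally, since $J$ contains a link, it contains one of the form $\{j,j+1\}$. Let $\hat J=J\setminus\{j,j+1\}$, and define $G_{\hat J}$ from $G_{\hat\alpha}$ as above. For any other index $i$, the exponents of $|x_i-x_j|$ and $|x_i-x_{j+1}|$ in $G_\alpha$ are opposite. Hence $t^{-\gamma-2h}G_{\hat\alpha}(x(t))\to G_{\hat J}\,g(s)$, with the same $g(s)$. Property~1 and~\eqref{eq:IH} now give
\[
\Res_jY_s=\cZ_{\hat\alpha}^{\hat J}/g(s)\ge c\,G_{\hat J}.
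\]
The right-hand side is positive and independent of $s$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\kappa<8$, the set $B_0$ is always empty. By Proposition~\ref{prop:corner} and Lemma~\ref{lem:pos}, $R_\alpha$ is continuous and strictly positive on each of the finitely many compact cubes $[0,1]^{T^\circ}$.
\end{proof}

\subsection{$\kappa=8$: Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

Let $\kappa=8$, so that $B_0$ consists of the closed members of $B$. A family $A\subset B_0$ divides the links of $\alpha$ into \emph{classes}: two links are in the same class if no member of $A$ separates them. Any two members of $B_0$ are nested or disjoint, so adding an interval to $A$ splits at most one class in two. Hence there are at most $|A|+1$ classes. We call $A$ \emph{free} if there are exactly $|A|+1$. Subsets of free families are free. Each class is itself a link pattern.

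For $A\subset B_0$, let $D_A$ be the iterated limit of $R_\alpha/L_A$ as $t_I\to0$ for $I\in A$, the other coordinates being fixed and positive. By~\eqref{eq:corner}, the order of the limits does not matter, and
\begin{equation}\label{eq:DA}
D_A=\sum_{A\subset A'\subset B_0}L_{A'\setminus A}\,\rho_{A'} .
\end{equation}

\begin{lemma}\label{lem:free}
If $A$ is not free, then $D_A=0$. If $A$ is free, then $D_A=\prod_\beta R_\beta$, where $\beta$ runs over the classes of $A$, and $R_\beta$ is evaluated at the limiting shape of the endpoints of $\beta$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being trivial. Let $I$ be a member of $A$ of largest size, and put $A^-=A\setminus\{I\}$. If $A^-$ is not free, then neither is $A$, and $D_A=0$. Otherwise, $D_{A^-}$ is a product over the classes of $A^-$. The only factor that can depend on $t_I$ is $R_\beta$, where $\beta$ is the class of the links that lie in no member of $A^-$.

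If $I$ contains all links of $\beta$, then $R_\beta$ does not depend on $t_I$, by scale invariance. If $I$ contains none of them, then the endpoints of $\beta$ stay distinct as $t_I\to0$. In both cases, $A$ is not free and $R_\beta/L_I\to0$.

In the remaining case, $I$ splits $\beta$ into two classes $\beta'$ and $\beta''$, and $A$ is free. The cross-ratios between links of $\beta'$ and links of $\beta''$ tend to one. So Property~2 of Proposition~\ref{prop:cluster} gives $R_\beta/L_I\to R_{\beta'}R_{\beta''}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
We write $\asymp$ for equality up to factors bounded away from zero and infinity. By compactness, it suffices to show that $R_\alpha\asymp\Lambda_\alpha$ near every point $p$ of every cube. By Lemma~\ref{lem:tree} in the appendix, this amounts to
\begin{equation}\label{eq:goal}
R_\alpha\asymp\max\{L_A:\ A\subset B_0\text{ free}\}\qquad\text{near }p .
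\end{equation}
If $B_0=\emptyset$, this is given by Proposition~\ref{prop:corner} and Lemma~\ref{lem:pos}.

Let $B_0\ne\emptyset$. By Lemma~\ref{lem:free} and downward induction in~\eqref{eq:DA}, we have $\rho_A=0$ unless $A$ is free. Let $A$ be a maximal free subset of $B_0$. Then $\rho_A=D_A$. Also, $A\neq\emptyset$, because single intervals are free, so each class of $A$ has fewer than $N$ links. Lemma~\ref{lem:free} and~\eqref{eq:IH} yield $\rho_A\ge c^{|A|+1}$. All functions $\rho_A$ are bounded near $p$, and all $L_I$ with $I\in B_0$ tend to infinity at $p$. Therefore, the terms of~\eqref{eq:corner} with $A$ free but not maximal are negligible compared with the maximal ones. This proves~\eqref{eq:goal}.
\end{proof}

\section{The Explicit Lower Bound}\label{sec:explicit}

In this section, $\kappa\in(0,8)$ and $N\ge2$. We write $W_\alpha=H_\alpha w$, where $w=\prod\phi(\chi(\ell,\ell'))$, and we put $\psi(\chi)=\chi\phi'(\chi)/\phi(\chi)$. The Taylor coefficients of $f$ are non-negative, and $f(1)<\infty$. Hence $0<w\le1$, and $\psi$ is non-decreasing with $\psi\ge2/\kappa$.

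\subsection{A Subsolution}

Choose a link $\ell_0=\{b,a\}\in\alpha$ with $a=b+1$. The numbers
\[
r_i=\frac1{x_i-x_a}-\frac1{x_b-x_a},\qquad i\notin\ell_0,
\]
are positive, and they decrease as $i$ runs cyclically from $a+1$ to $b-1$. For a link $\ell=\{c,d\}\ne\ell_0$ with $r_c>r_d$, we put $\delta_\ell=r_c-r_d$ and $\chi_\ell=\chi(\ell_0,\ell)=r_d/r_c$. Below, sums over links exclude $\ell_0$. Conjugating $\cD_a$ by $H_\alpha$, we obtain
\begin{equation}\label{eq:conj}
H_\alpha^{-1}\cD_aH_\alpha=\cL_0-2h\sum_\ell\delta_\ell^2,\qquad
\cL_0=\frac\kappa2\partial_a^2+\frac{\kappa-6}{x_a-x_b}\partial_a+\sum_{i\ne a}\frac2{x_i-x_a}\partial_i .
\end{equation}
For $N=3$ and $f=1$, the next calculation appears in~\cite[Section~2.1]{Zha26}.

\begin{lemma}\label{lem:sub}
We have $V:=\cD_aW_\alpha/W_\alpha\ge0$.
\end{lemma}

\begin{proof}
Differentiating the logarithms of the cross-ratios gives, for distinct $\ell,\ell'\neq\ell_0$,
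\[
\partial_a\log\chi_\ell=-\delta_\ell,\qquad
\cL_0\log\chi_\ell=\Big(2-\frac\kappa2\Big)\frac{1+\chi_\ell}{1-\chi_\ell}\,\delta_\ell^2,\qquad
\cL_0\log\chi(\ell,\ell')=\mp2\,\delta_\ell\delta_{\ell'} .
\]
The upper sign holds if the intervals $[r_d,r_c]$ of $\ell$ and $\ell'$ are nested, and the lower sign if they are disjoint. Since $\chi(\ell,\ell')$ does not depend on $x_a$, we get from~\eqref{eq:conj}
\begin{equation}\label{eq:V}
V=\sum_\ell\delta_\ell^2\,v(\chi_\ell)+\sum_{\{\ell,\ell'\}}\delta_\ell\delta_{\ell'}\Big(\kappa\,\psi(\chi_\ell)\psi(\chi_{\ell'})\mp2\psi\big(\chi(\ell,\ell')\big)\Big),
\end{equation}
where
\begin{align*}
v(\chi)&=\frac\kappa2(\chi\psi'+\psi^2)+\Big(2-\frac\kappa2\Big)\frac{1+\chi}{1-\chi}\,\psi-2h\\
&=\frac{2\chi}{k(1-\chi)f}\Big(\chi(1-\chi)f''+(2k-2\chi)f'-k(1-k)f\Big).
\end{align*}
For $\kappa>4$, we have $v=0$ by the hypergeometric equation. For $\kappa\le4$, we have $f=1$ and $k\ge1$, so $v\ge0$.

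In the second sum of~\eqref{eq:V}, only the nested pairs need attention. Let $\ell=\{c,d\}$ and $\ell'=\{c',d'\}$, with $r_c>r_{c'}>r_{d'}>r_d$. As $r_i$ is a M\"obius function of $x_i$,
\[
\chi(\ell,\ell')=\frac{r_c-r_{c'}}{r_c-r_{d'}}\cdot\frac{r_{d'}-r_d}{r_{c'}-r_d}\le\frac{r_{d'}}{r_{c'}}=\chi_{\ell'} .
\]
Consequently, $\kappa\psi(\chi_\ell)\psi(\chi_{\ell'})\ge2\psi(\chi_{\ell'})\ge2\psi(\chi(\ell,\ell'))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

We show by induction on $N$ that $U_\alpha:=\cZ_\alpha/W_\alpha\ge1$. For $N=1$, we have equality. Put $\cL=\cL_0+\kappa(\partial_a\log w)\partial_a$. From $\cD_a\cZ_\alpha=0$ and Lemma~\ref{lem:sub}, we get $\cL U_\alpha=-VU_\alpha\le0$. Moreover,
\[
\cL\log w=V+2h\sum_\ell\delta_\ell^2+\frac\kappa2\Big(\sum_\ell\psi(\chi_\ell)\,\delta_\ell\Big)^2
\ge\Big(2h+\frac2\kappa\Big)\sum_\ell\delta_\ell^2=\frac{8-\kappa}\kappa\sum_\ell\delta_\ell^2>0 .
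\]
Thus, for $\eta>0$, the positive function $U^\eta=U_\alpha-\eta\log w$ satisfies $\cL U^\eta<0$. It therefore has no local minimum in $\X_{2N}$.

Take a minimizing sequence for $U^\eta$. This function is M\"obius invariant, so by applying maps that fix $x_1$ and $x_{2N}$, we may assume that $x_2-x_1=x_{2N}-x_{2N-1}$ along the sequence. Passing to a subsequence, we may also assume that it lies in one cube $[0,1]^{T^\circ}$ and converges there to a point $p$. As there is no interior minimum, $p_I=0$ for some $I\in T^\circ$. The first and last gaps are equal, which excludes $|I|=2N-1$. Hence $2\le|I|\le2N-2$.

If two or more links leave $I$, then $w\to0$ by~\eqref{eq:mono}. So $U^\eta\to\infty$ along the sequence, which is impossible. Thus at most one link leaves $I$, and both $\alpha'$ and $\alpha''$ have fewer than $N$ links.

When $I$ collapses, $\phi(\chi(\ell,\ell'))\to1$ for the pairs that $I$ separates. Therefore, $W_\alpha$ factorizes in the same way as $\cZ_\alpha$ does in Property~2 of Proposition~\ref{prop:cluster}. On the open face $\{t_I=0\}$, the function $U_\alpha$ is thus a limit of products $U_{\alpha'}U_{\alpha''}$, and it is at least one by the induction hypothesis. By Proposition~\ref{prop:corner} and~\eqref{eq:mono}, $U_\alpha$ is continuous on the cube, so $U_\alpha(p)\ge1$. Since $\log w\le0$, we conclude that $\inf U^\eta\ge1$. Letting $\eta\to0$ gives $U_\alpha\ge1$.

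Finally, (ASY) shows that $U_\alpha\to U_{\hat\alpha}$ when a link $\{j,j+1\}\in\alpha$ collapses. Removing the links one at a time, we see that $\inf U_\alpha=1$. \qed

\appendix
\section{A Lemma on Spanning Trees}

We keep the notation of Section~\ref{sec:eight}.

\begin{lemma}\label{lem:tree}
Near $p$, we have $\Lambda_\alpha\asymp\max\{L_A:\ A\subset B_0\text{ free}\}$.
\end{lemma}

\begin{proof}
We may assume that $L_I\ge1$ for all $I\in B$. By~\eqref{eq:mono},
\[
\log\frac e{1-\chi(\ell,\ell')}\asymp\lambda(\ell,\ell'):=\max\big(\{1\}\cup\{L_I:\ I\in B\text{ separates }\ell,\ell'\}\big).
\]
For $s\ge1$, let $B(s)=\{I\in B:L_I>s\}$. Join two links by an edge if no member of $B(s)$ separates them, that is, if $\lambda(\ell,\ell')\le s$. Let $n(s)$ be the number of components of this graph. By Kruskal's algorithm, a minimal spanning tree for the weights $\lambda$ has exactly $n(s)-1$ edges of weight greater than $s$. Hence
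\begin{equation}\label{eq:kruskal}
\log\min_\tau\prod_{\{\ell,\ell'\}\in\tau}\lambda(\ell,\ell')=\int_1^\infty(n(s)-1)\,\frac{\ud s}s .
\end{equation}

We claim that the components are the classes of $B_0\cap B(s)$. A closed member of $B(s)$ separates each link inside it from each link outside it, so different classes are not joined. For the converse, consider the tree with nodes $B(s)\cup\{[2N]\}$, in which each $I\in B(s)$ is joined by an edge $e_I$ to the smallest node that strictly contains it. Place each index at the smallest node that contains it. Each link then determines a path in this tree, and the path uses $e_I$ exactly when the link leaves $I$. Two links whose paths share a node are not separated by any member of $B(s)$.

Now take two links in the same class. If $e_I$ lies on the shortest route between their paths, then $I$ separates them, so $I$ is not closed. Hence $e_I$ lies on the path of some link. Following the route, we get a chain of links in which consecutive paths share a node. This proves the claim.

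If $A\subset B_0$ is free, then so is $A\cap B(s)$, and the claim gives $|A\cap B(s)|\le n(s)-1$. To attain equality for all $s$, go through $B_0$ in order of decreasing $L_I$, and keep an interval when it splits a class of the intervals kept so far. At each stage, the kept family is free, and it has the same classes as the family of all intervals examined. Since
\[
\log L_A=\int_1^\infty|A\cap B(s)|\,\frac{\ud s}s,
\]
the maximum of $\log L_A$ over free families equals~\eqref{eq:kruskal}.
\end{proof}

\end{document}
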